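\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\sgn}{\mathop{\rm sgn}}

\title{$J/\Psi$ production in two-photon collisions to all orders in the leading logarithms: universality of the colour-octet matrix elements at large $N_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the description of $J/\Psi$ plus jet production in direct $\gamma\gamma$ collisions within nonrelativistic QCD (NRQCD) to all orders in the leading logarithms, at large $N_c$, without assuming that the long-distance matrix elements are universal. They may depend on the directions of all hard partons. We show that their evolution closes on two functions of two directions, and that it drives them to the process-independent matrix elements of NRQCD. The rate is set by a spectral gap $\gamma$, for which we prove $3/8<\gamma<17/40$. Consequences for charmonium are also discussed.
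\end{abstract}

\section{INTRODUCTION}

In the factorization formalism of NRQCD \cite{bbl}, a quarkonium cross section is a sum of short-distance coefficients multiplied by long-distance matrix elements (MEs). Its predictive power rests on the conjecture that the colour-octet (CO) MEs are the same in all processes.

Two-photon collisions offer a test of this conjecture. The cross section of $\gamma\gamma\to J/\Psi+j+X$ with direct photons was obtained at next-to-leading order (NLO) in Refs.~\cite{mih,kkms}, and the resolved contributions were added in Ref.~\cite{bk}. These calculations take universality as an input.

The difficulty is that a CO pair exchanges soft gluons with the hard partons produced along with it. The MEs therefore contain light-like Wilson lines \cite{nqs}, whose number and directions vary with the process. For the CO operator with one such line, the infrared poles are independent of its direction through two loops \cite{nqs,bod,zha}. These tests concern perturbative $Q\bar Q$ states at fixed order. They do not constrain the nonperturbative dependence on the directions. Relations between the MEs of different quarkonia have been derived in Refs.~\cite{bcv,cv}, but we know of no all-order result on their dependence on the process.

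In this paper, we allow such a dependence at a low scale $\mu_0$, and sum the terms $[\alpha_s\ln(m/\mu_0)]^n$, where $m$ is the heavy-quark mass. At large $N_c$, we find that universality is an attractor of the evolution. The process-dependent terms vanish as powers of $\alpha_s(m)/\alpha_s(\mu_0)$, and the remainder obeys the renormalization-group equation of Ref.~\cite{mih}. We use the multi-Wilson-line formalism developed for non-global logarithms \cite{bms,ch,bnrs,bbf}. Its closest earlier application to heavy quarks is the multiplicity of slow pairs produced by a soft-gluon cascade \cite{mm}, which obeys a BFKL equation and grows. In our case the cascade is softer than the pair, the exchange carries colour, and the main task is to show that nothing grows.

\section{LEADING-LOGARITHMIC CORRECTIONS TO $J/\Psi$ DIRECT PHOTOPRODUCTION}

We consider $\gamma\gamma\to H+X$ with direct photons, where $H$ is a charmonium state of finite transverse momentum and $X$ contains no charm. Only the absence of incoming coloured partons matters, so the results also apply to $e^+e^-$ annihilation. As in Ref.~\cite{mih}, we keep $S$ and $P$ waves, that is, at most one power of the relative momentum on each side of the cut.

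We start from two standard premises. First, partons harder than the factorization scale $\mu$ couple to softer fields through Wilson lines. The cross section is then a sum of hard functions times multi-Wilson-line MEs, as in Refs.~\cite{bnrs,bbf}, with the projector on $H$ in place of a jet veto. Second, for $N\equiv N_c\to\infty$, products of colour traces factorize \cite{tho}. The anomalous dimension is taken at one loop.

\subsection{Matrix Elements}

We work in the rest frame of $H$ and fix its spin state. Let $W_i$ be the fundamental Wilson line from the origin to infinity along the light-like vector $(1,n_i)$. Let $A$ be the $N\times N$ colour matrix of heavy-quark bilinears that creates the pair at the origin. It has $S$-wave components $A_S$ and $P$-wave components $A_P^j=u^jA_S$, where $u$ is the relative momentum divided by $m$. Spin labels are suppressed. We define
\begin{align}
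a&=\frac1N\langle H|\Tr A|0\rangle,\nonumber\\
\Phi(n_1,n_2)&=\frac1N\sum_X\Tr\,\langle0|\bar{\rm T}[W_2W_1^\dagger]|X\rangle
\langle HX|{\rm T}[W_1AW_2^\dagger]|0\rangle,\label{eq:def}\\
\Sigma(n_1,n_2)&=\frac1N\sum_X\Tr\,\langle0|\bar{\rm T}[W_2A^\dagger W_1^\dagger]|HX\rangle
\langle HX|{\rm T}[W_1AW_2^\dagger]|0\rangle,\nonumber
\end{align}
and
\begin{equation}
\phi=\Phi-a,\qquad S=\Sigma-\Phi\Phi^*.
\end{equation}
Here $a$ and $\phi$ are vectors in the spin and orbital labels, and $S$ is a matrix with blocks $S_{SS}$, $S_{SP}$, $S_{PS}$ and $S_{PP}$. The constant $a$ is the colour-singlet (CS) amplitude. The function $\phi$ is the amplitude for a CO pair to pass its colour to a pair of light partons, the analogue of the colour transfer to a heavy spectator studied in Ref.~\cite{ct}. Since $W_1W_1^\dagger=1$, we have $\phi(n,n)=0$.

In the colour-flow basis, the light hard partons are joined by colour lines $s=(n_1,n_2)$. For a given flow, let $M_0$ be the hard amplitude multiplying $\Tr A/N$, and $M_s$ the one with the traceless part of $A$ inserted on the line $s$. Different flows of the light partons do not interfere at leading colour. A line without the pair gives unity, by unitarity. If the pair lies on the same line on both sides of the cut, we obtain $\Sigma-\Phi a^*-a\Phi^*+aa^*=S+\phi\phi^*$. If it lies on two different lines, the two traces are linked only by the colourless state $H$, and give $\phi(s)\phi^*(s')$. Both cases are of the same order in $N$. Absorbing the overall colour factor in the amplitudes, we have
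\begin{equation}
d\sigma=\sum_{\rm flows}\int d{\rm PS}\left[\Big|M_0\,a+\sum_sM_s\,\phi(s)\Big|^2+\sum_sM_s\,S(s)\,M_s^\dagger\right].
\label{eq:xs}
\end{equation}
The sum includes all parton multiplicities, and each ME is taken at its own leading order in $1/N$. The usual NRQCD formula is the special case $\phi=0$ with $S$ independent of the directions.

\subsection{Virtual and Real Corrections}

Let $k$ be the direction of a gluon with energy of order $\mu$, and $\av{\cdots}$ the average over $k$ on the unit sphere. For transverse polarizations, the eikonal factor of a light parton is
\begin{equation}
w_i=\frac{n_i-(n_i\cdot k)\,k}{1-n_i\cdot k}=\nabla_kG(n_i,k),\qquad
G(n,k)=-\ln\frac{1-n\cdot k}{2}.
\end{equation}
The two heavy quarks have the factors $\pm u_\perp$, where $u_\perp=u-(u\cdot k)k$. Let $J^b$ be the sum of these factors times the colour charges. The one-loop anomalous dimension is given in Eqs.~(2.10) and (2.11) of Ref.~\cite{bbf}. Per unit $\ln\mu$, and with an overall factor $\alpha_s/\pi$, it has three parts. The real part inserts $J^b$ on both sides of the cut and adds a Wilson line along $k$. The virtual part inserts $-\frac12J^b\cdot J^b$ on either side. The third part is a phase.

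On a colour line with and without the pair, $J^b$ acts as
\begin{equation}
A\to x\,t^bA+y\,A\,t^b,\qquad 1\to w_{12}\,t^b,
\end{equation}
respectively, where
\begin{equation}
x=w_1-u_\perp,\qquad y=-w_2-u_\perp,\qquad w_{12}=w_1-w_2.
\end{equation}
Exchanges between different lines are suppressed by $1/N^2$. We use $t^b_{ij}t^b_{kl}\to\frac12\delta_{il}\delta_{jk}$ and the evolution variable
\begin{equation}
\tau=\int_{\mu_0}^{\mu}\frac{d\mu'}{\mu'}\frac{\alpha_sN}{2\pi}
=\frac{N}{\beta_0}\ln\frac{\alpha_s(\mu_0)}{\alpha_s(\mu)},\qquad
\beta_0=\frac{11N-2n_f}{3}.
\end{equation}

Per unit $\tau$, the virtual corrections change $A$ by $-\frac12(x^2+y^2)A-x\cdot y\,\Tr A/N$, and a line without the pair by $-\frac12w_{12}^2$. The phase between the two heavy quarks is the Coulomb singularity, which is removed in the matching to NRQCD \cite{mih}. By colour conservation, the other phases add up to a term proportional to the sum of the Casimir operators of the light partons and of the pair. The light partons cancel across the cut, leaving $i\pi(A-\Tr A/N)$.

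In the real corrections, $t^b$ is replaced by $W_k^\dagger t^bW_k$. The sum over $b$ splits the trace into the lines $(n_1,k)$ and $(k,n_2)$, each of which is of one of the types (\ref{eq:def}) or gives unity. We abbreviate $n_i$ by $i$, omit the argument $(1,2)$, and denote by a prime the velocity in the conjugate amplitude. Then
\begin{align}
\frac{d\Phi}{d\tau}={}&\av{w_{12}\cdot x\,\Phi(k,2)+w_{12}\cdot y\,\Phi(1,k)
-\tfrac12(x^2+y^2+w_{12}^2)\Phi-x\cdot y\,a}\nonumber\\
&+i\pi(\Phi-a),\label{eq:Phi}\\
\frac{d\Sigma}{d\tau}={}&\big\langle x\cdot x'\,\Sigma(k,2)+y\cdot y'\,\Sigma(1,k)
-\tfrac12(x^2+y^2+x'^2+y'^2)\Sigma\nonumber\\
&+x\cdot y'\,\Phi(k,2)\Phi^*(1,k)+y\cdot x'\,\Phi(1,k)\Phi^*(k,2)\nonumber\\
&-x\cdot y\,a\Phi^*-x'\cdot y'\,\Phi a^*\big\rangle+i\pi(\Phi a^*-a\Phi^*).
\label{eq:Sigma}
\end{align}
The second line of Eq.~(\ref{eq:Sigma}) arises when the gluon is emitted on opposite sides of the pair in the amplitude and its conjugate. The collinear singularities at $k=n_{1,2}$ cancel between the real and virtual terms.

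\subsection{Operator Renormalization}

For $\Phi=a$, the right-hand side of Eq.~(\ref{eq:Phi}) is $-2\av{u_\perp^2}a$. This is of second order in the velocity within one amplitude and is dropped. Thus $a$ is constant and $\phi$ obeys a homogeneous equation. We introduce
\begin{align}
L_1f&=\av{w_1^2\,[f(k,2)-f(1,2)]},\qquad L_2f=\av{w_2^2\,[f(1,k)-f(1,2)]},\nonumber\\
\delta f&=f(1,2)-f(k,2)-f(1,k)+f(k,k),\\
Tf&=\av{w_1\cdot w_2\,\delta f},\qquad K=L_1+L_2+T.\nonumber
\end{align}
Expanding in $u$ and using $\phi(k,k)=0$, we find
\begin{equation}
\frac{d\phi_P^j}{d\tau}=(K+i\pi)\phi_P^j,\qquad
\frac{d\phi_S}{d\tau}=(K+i\pi)\phi_S+\av{w_{12}^j\,\delta\phi_P^j}.
\label{eq:phi}
\end{equation}
When $d(\Phi\Phi^*)/d\tau$ is subtracted from Eq.~(\ref{eq:Sigma}), the phases and the terms with an explicit $a$ cancel. The remaining terms in $\Phi$ form the square of $B=x\,\Phi(k,2)+y\,\Phi(1,k)-w_{12}\Phi$. Hence
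\begin{align}
\frac{dS}{d\tau}={}&(L_1+L_2)S+\av{B\cdot B^*}+\av{u_\perp\cdot u'_\perp\,[S(k,2)+S(1,k)]}\nonumber\\
&-\av{(u+u')\cdot\big\{w_1[S(k,2)-S]-w_2[S(1,k)-S]\big\}},\label{eq:S}\\
B={}&w_1[\phi(k,2)-\phi]-w_2[\phi(1,k)-\phi]-u_\perp[\phi(k,2)+\phi(1,k)+2a].\label{eq:B}
\end{align}
A factor $u^j$ turns the $S$-wave label of the amplitude into the $P$-wave label $j$, and gives zero on a $P$ wave. The factor $u'^j$ acts likewise on the conjugate amplitude.

Equations (\ref{eq:phi}) and (\ref{eq:S}) have solutions with $\phi=0$ and direction-independent $S=S^\infty$. Only the $SS$ block of these evolves:
\begin{equation}
\frac{dS^\infty_{SS}}{d\tau}=\frac43\,(S^{\infty}_{PP})^{jj}+\frac83\,a_P^j\,a_P^{j*}.
\label{eq:univ}
\end{equation}
The MEs of Ref.~\cite{mih} are $N/2$ times the spin traces of $S^\infty$ and $aa^*$, with an extra factor $m^2$ for $P$ waves. Equation (\ref{eq:univ}) therefore reads
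\begin{equation}
\mu\frac{d}{d\mu}\av{{\cal O}^H[{}^3S_1^{(8)}]}=\frac{8\alpha_s}{3\pi m^2}\sum_J
\left(\frac N2\av{{\cal O}^H[{}^3P_J^{(1)}]}+\frac N4\av{{\cal O}^H[{}^3P_J^{(8)}]}\right).
\end{equation}
This is the evolution implied by Eq.~(2) of Ref.~\cite{mih}, with $C_F\to N/2$ and $B_F\to N/4$.

Our main result is that these solutions attract all others. Suppose that, at the scale $\mu_0$, $S$ is bounded and $\nabla_1\nabla_2\phi$ is square integrable. No smallness is assumed. Then there is a solution $S^\infty(\tau)$ of Eq.~(\ref{eq:univ}) such that, uniformly in $n_1$ and $n_2$,
\begin{equation}
|\phi|+|S-S^\infty|\le C(1+\tau)\,e^{-\gamma\tau},\qquad \frac38<\gamma<\frac{17}{40}.
\label{eq:main}
\end{equation}
The number $\gamma$ is independent of $H$ and of the initial data, and cannot be increased. If $a_P=0$, as parity requires for the $J/\Psi$, then moreover
\begin{equation}
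|S-S^\infty|\le C(1+\tau)^2\,e^{-2\gamma\tau}.
\label{eq:main2}
\end{equation}
Throughout, $C$ denotes a constant independent of $\tau$ and of the directions. The next two subsections contain the proof.

\subsection{Spectrum of the Kernel}

Let $h_\ell=\sum_{j=1}^\ell1/j$ and $\lambda_\ell=\ell(\ell+1)$. With $c=n_i\cdot k$, we have $w_i^2=2/(1-c)-1$ and $\av{(1-P_\ell(c))/(1-c)}=h_\ell$. Thus $L_i$ annihilates constants, and on spherical harmonics
\begin{equation}
L_i=1-2h_{\ell_i}\qquad(\ell_i\ge1).
\label{eq:L}
\end{equation}
The operator $T$ is not negative, and we must show that it does not overcome $L_1+L_2$.

Let $\psi$ be the part of $\phi$ with $\ell_1,\ell_2\ge1$. The rest is a sum of functions of a single direction, which $\delta$ annihilates. Hence $\psi$ evolves by itself. We use the scalar product
\begin{equation}
(\psi',\psi)=\sum\lambda_{\ell_1}\lambda_{\ell_2}\,\psi'^{\,*}_{\ell_1m_1\ell_2m_2}\psi_{\ell_1m_1\ell_2m_2}
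=\int\frac{d^2z_1d^2z_2}{\pi^2}\,(\bar\partial_1\partial_2\psi')^*\,\bar\partial_1\partial_2\psi,
\end{equation}
where the harmonics have unit mean square and $z$ is the stereographic coordinate. The same formula holds with $\partial\leftrightarrow\bar\partial$. The norm $\|\psi\|$ is finite at $\mu_0$ by assumption.

The following step adapts to the sphere Lipatov's form of the BFKL Hamiltonian \cite{lip}, whose colour-adjoint version is treated in Ref.~\cite{blsv}. We write $T=(T_++T_-)/2$, with
\begin{equation}
T_+\psi=\int\frac{d^2z_k}{\pi}\;\partial_kG(1,k)\;\bar\partial_kG(2,k)\;\delta\psi,
\label{eq:Tp}
\end{equation}
and $T_-$ obtained by $\partial\leftrightarrow\bar\partial$. Up to functions of one point, $G(1,k)=-\ln|z_1-z_k|^2$, so that $\bar\partial_1\partial_kG(1,k)=\pi\delta^2(z_1-z_k)$. Now $\delta\psi$ vanishes identically at $k=n_1$ and at $k=n_2$. When $\bar\partial_1\partial_2$ is applied to Eq.~(\ref{eq:Tp}), the delta functions therefore drop out, and only $\psi(1,2)$ is differentiated. The remaining integral equals $\av{w_1\cdot w_2}$, because its antisymmetric part is a total derivative. From $-\nabla^2G=4\pi\delta-1$ and $\av G=1$, we get $\av{w_1\cdot w_2}=G(1,2)-1$. Thus
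\begin{equation}
\bar\partial_1\partial_2\,T_+\psi=[G(1,2)-1]\,\bar\partial_1\partial_2\psi,
\end{equation}
and similarly for $T_-$.

Let $F_+$ and $F_-$ be $\bar\partial_1\partial_2\psi$ and $\partial_1\bar\partial_2\psi$ in orthonormal frames. They have spin weight $\pm1$ in each direction, the same values of $\ell_1$ and $\ell_2$ as $\psi$, and $L^2$ norm $\|\psi\|$. With Eq.~(\ref{eq:L}),
\begin{align}
(\psi,K\psi)&=\frac12\sum_\pm\langle F_\pm|\,1-2h_{\ell_1}-2h_{\ell_2}+G(1,2)\,|F_\pm\rangle\nonumber\\
&=\frac14\sum_\pm\sum_{i=1,2}\langle F_\pm|\,1-4h_{\ell_i}+G(1,2)\,|F_\pm\rangle.
\label{eq:form}
\end{align}
In each term, we may fix the other direction and take it as the polar axis. It then suffices to bound the operator $1-4h_\ell-\ln t$, with $t=\sin^2(\theta/2)$, on functions of spin weight one.

This operator conserves the azimuthal number $\nu$. Let $\alpha=|\nu-1|$, $\beta=|\nu+1|$ and $\omega=t^\alpha(1-t)^\beta$. The harmonics are $\sqrt\omega\,p_n(t)$, where $\ell=n+(\alpha+\beta)/2$ and $p_n\propto P_n^{(\alpha,\beta)}(1-2t)$ is orthonormal on $[0,1]$ with weight $\omega$. The monic Jacobi polynomial has the squared norm \cite{sze}
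\begin{equation}
\frac{n!\,\Gamma(n+\alpha+1)\Gamma(n+\beta+1)\Gamma(n+\alpha+\beta+1)}
{\Gamma(2n+\alpha+\beta+1)\Gamma(2n+\alpha+\beta+2)}.
\end{equation}
Its derivative with respect to $\alpha$ has lower degree and is orthogonal to it. Differentiating the norm thus gives the diagonal elements of $-\ln t$:
\begin{equation}
G_{\ell\ell}=h_{2\ell}+h_{2\ell+1}-h_{n+\alpha}-h_{n+\alpha+\beta}.
\end{equation}
For $n>n'$, we use $[\omega\,t(1-t)p_n']'=-n(n+\alpha+\beta+1)\,\omega p_n$, integrate by parts twice, and drop the terms that vanish by orthogonality. This yields
\begin{align}
(\lambda_\ell-\lambda_{\ell'})\,G_{\ell\ell'}
&=-\int_0^1dt\,\omega\,(1-t)\,p_{n'}\,p_n'
=p_{n'}(0)\;\alpha\!\int_0^1\frac{dt}{t}\,\omega\,p_n\nonumber\\
&=\sqrt{(2\ell+1)(2\ell'+1)\,\frac{\kappa_{n'}}{\kappa_n}},\qquad
\kappa_n=\frac{(n+\alpha)!\,(n+\alpha+\beta)!}{n!\,(n+\beta)!}.
\end{align}
Here we inserted $p_n(0)=\sqrt{(2\ell+1)\kappa_n}/\alpha!$ and $\alpha\int dt\,\omega p_n/t=\alpha!\sqrt{(2\ell+1)/\kappa_n}$. The second follows from the Rodrigues formula. For $\alpha=0$, it is replaced by the boundary term $p_n(0)$, with the same result.

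We have $\kappa_{n'}\le\kappa_n$, $n+\alpha\ge\ell-1$ and $n+\alpha+\beta\ge\ell+1$, with equality for $\nu=1$. In every sector, the off-diagonal elements are thus positive, and all elements are bounded above by those of the sector $\nu=1$. These are, for $\ell,\ell'\ge1$,
\begin{equation}
Q_{\ell\ell}=1-4h_\ell+h_{2\ell}+h_{2\ell+1}-h_{\ell-1}-h_{\ell+1},\qquad
Q_{\ell\ell'}=\frac{\sqrt{(2\ell+1)(2\ell'+1)}}{|\lambda_\ell-\lambda_{\ell'}|}.
\end{equation}
We define $-\gamma$ as the supremum of $f^TQf$ over real unit vectors with finitely many nonzero components. Replacing the components in any sector by their moduli, we conclude from Eq.~(\ref{eq:form}) that
\begin{equation}
(\psi,K\psi)\le-\gamma\,\|\psi\|^2.
\label{eq:gap}
\end{equation}
This is optimal. For $\psi=\sum c_\ell P_\ell(n_1\cdot n_2)$, we have $\ell_1=\ell_2$, and $F_\pm$ equals $\sum c_\ell\lambda_\ell\,d^\ell_{11}(\theta)$ up to a phase. The form (\ref{eq:form}) is then exactly that of $Q$.

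To locate $\gamma$, we apply the Schur test with the positive vector
\begin{equation}
\xi_\ell=\frac{\sqrt{2\ell+1}}{\lambda_\ell+1/2},\qquad r_\ell=\frac{(Q\xi)_\ell}{\xi_\ell}.
\end{equation}
The inequality $2|f_\ell f_{\ell'}|\le f_\ell^2\xi_{\ell'}/\xi_\ell+f_{\ell'}^2\xi_\ell/\xi_{\ell'}$ gives $-\gamma\le\sup r_\ell$. The sum $\xi^TQ\xi=\sum r_\ell\xi_\ell^2$ converges absolutely, so that truncations of $\xi$ give $-\gamma\ge\inf r_\ell$. By partial fractions,
\begin{equation}
r_\ell=Q_{\ell\ell}+\sum_{\ell'\ne\ell}(2\ell'+1)
\left[\frac1{|\lambda_\ell-\lambda_{\ell'}|}+\frac{\sgn(\ell-\ell')}{\lambda_{\ell'}+1/2}\right].
\end{equation}
If the term $1/2$ is omitted, the sum can be done with
\begin{equation}
\frac{2\ell'+1}{\lambda_{\ell'}}=\frac1{\ell'}+\frac1{\ell'+1},\qquad
\frac{2\ell'+1}{\lambda_{\ell'}-\lambda_\ell}=\frac1{\ell'-\ell}+\frac1{\ell'+\ell+1}.
\end{equation}
It equals $2(h_{\ell-1}+h_\ell+h_{\ell+1})-1-h_{2\ell}-h_{2\ell+1}$, which combines with $Q_{\ell\ell}$ to $-1/\lambda_\ell$. Restoring the term $1/2$, we obtain
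\begin{equation}
r_\ell=-\frac1{\lambda_\ell}-\sum_{\ell'<\ell}e_{\ell'}+\sum_{\ell'>\ell}e_{\ell'},\qquad
e_\ell=\frac{2\ell+1}{\lambda_\ell(2\lambda_\ell+1)}.
\end{equation}
This sequence decreases, since
\begin{equation}
r_{\ell+1}-r_\ell=-\frac{4}{(\ell+1)(2\lambda_\ell+1)(2\lambda_{\ell+1}+1)}.
\end{equation}
Finally, $e_1=3/10$, and $e_\ell<\frac12[\ell^{-2}-(\ell+1)^{-2}]$ implies $E\equiv\sum_{\ell\ge2}e_\ell<1/8$. Therefore
\begin{equation}
\frac38<\frac12-E=-r_1\le\gamma\le-r_\infty=\frac3{10}+E<\frac{17}{40}.
\end{equation}

\subsection{Solution of the Evolution Equations}

The semibounded form (\ref{eq:form}) defines a self-adjoint operator, its Friedrichs extension. We take $e^{\tau K}$ to be the corresponding semigroup, which is the limit of truncations in $\ell_1$ and $\ell_2$. By Eq.~(\ref{eq:gap}), its norm is at most $e^{-\gamma\tau}$.

We first convert this into a pointwise bound. By rotational covariance, $\phi$ contains only total angular momenta $J\le j_H+2$, where $j_H$ is the spin of $H$. Hence $|\ell_1-\ell_2|$ is bounded. To estimate a bipolar harmonic of given $J$, we rotate $n_2$ to the pole. The Clebsch--Gordan coefficients are at most $\sqrt{(2J+1)/(2\ell_2+1)}$, so the harmonic is at most $\sqrt{(2J+1)(2\ell_1+1)}$. By Bernstein's inequality, its gradient is at most $C\ell_1^{3/2}$, and its H\"older norm of exponent $1/2$ is at most $C\ell_1$. The coefficients of $\psi$ obey $\sum\ell_1^4|\psi_{\ell_1\ell_2JM}|^2\le C\|\psi\|^2$. By the Cauchy--Schwarz inequality, the H\"older norm of $\psi$ is thus at most $C\|\psi\|$. As $|w_i|\le2/\theta_i$, with $\theta_i$ the angle between $n_i$ and $k$, it follows that $|T\psi|\le C\|\psi\|$ and $|\av{w_{12}\,\delta\psi}|\le C\|\psi\|$.

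For the $P$ wave, Eq.~(\ref{eq:phi}) gives $\|\psi_P\|\le Ce^{-\gamma\tau}$. For the $S$ wave, we need the norm of the source. Since $\av{w_1}=n_1$, we have, up to a function of $n_1$ alone,
\begin{equation}
\av{w_1^j\,\delta\psi}=n_1^j\,\psi(1,2)-\av{w_1^j\,\psi(k,2)}.
\end{equation}
Both operators act on the first argument only. They are bounded on $L^2$, because $\av{|w_1|}$ is finite, and as vector operators they change $\ell_1$ by at most one. They are therefore bounded in our norm, and the same holds for $w_2$. Integrating Eq.~(\ref{eq:phi}) gives $\|\psi_S\|\le C(1+\tau)e^{-\gamma\tau}$.

The remainder $\phi-\psi$ consists of finitely many harmonics of one direction and a constant. By Eq.~(\ref{eq:L}), the former decay at a rate of at least $1>\gamma$, and their sources are bounded by $C(\|\psi_S\|+\|\psi_P\|)$ for the $S$ wave and by $C\|\psi_P\|$ for the $P$ wave. The constant is fixed by $\phi(n,n)=0$. Hence, in the H\"older norm,
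\begin{equation}
\phi_P=O(e^{-\gamma\tau}),\qquad \phi_S=O\big((1+\tau)e^{-\gamma\tau}\big).
\label{eq:phib}
\end{equation}
The exponent cannot be increased. For any $\gamma'>\gamma$, there is a smooth rotationally invariant $\psi$ of unit norm with $(\psi,K\psi)>-\gamma'$. By Jensen's inequality, $(\psi,e^{\tau K}\psi)\ge e^{\tau(\psi,K\psi)}$. As $\psi$ is smooth, this scalar product is at most $C\sup|\phi(\tau)|$.

We turn to $S$. Each $L_i$ generates a jump process on the sphere, so that $e^{\tau L_i}$ does not increase the supremum norm. Its kernel is $1+\sum_{\ell\ge1}(2\ell+1)e^{-\tau(2h_\ell-1)}P_\ell$. For $\tau\ge2$, the sum is at most $Ce^{-\tau}$, since $h_\ell>\ln\ell$. Thus, for any bounded $f$ with mean value $\bar f$,
\begin{equation}
|e^{\tau(L_1+L_2)}f-\bar f|\le Ce^{-\tau}\sup|f|.
\end{equation}
Consider a solution of $df/d\tau=(L_1+L_2)f+g$ with $|g|\le C(1+\tau)^pe^{-\rho\tau}$ and $0<\rho<1$. Treating its mean and the rest separately, we see that it tends to a constant, with an error of the same order as $g$. This applies to both $\rho=\gamma$ and $\rho=2\gamma$, because $2\gamma<17/20$.

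By Eqs.~(\ref{eq:B}) and (\ref{eq:phib}), $B_P$ and $B_S+2a_{P\perp}$ are bounded by $\theta_1^{-1/2}+\theta_2^{-1/2}$ times the respective right-hand sides of Eq.~(\ref{eq:phib}). This function is square integrable in $k$. The velocity-dependent operators in Eq.~(\ref{eq:S}) are bounded in the supremum norm, and the one linear in $u+u'$ annihilates constants. We can now solve block by block.

The source of $S_{PP}$ is $O(e^{-2\gamma\tau})$, so $S_{PP}$ tends to a constant with this error. The source of $S_{SP}$ contains only the nonconstant part of $S_{PP}$ and $\av{B_S\cdot B_P^*}$. It is $O(e^{-\gamma\tau})$ in general, and $O((1+\tau)e^{-2\gamma\tau})$ if $a_P=0$. Hence $S_{SP}$ and $S_{PS}$ tend to constants with these errors. Since $\av{\delta^{ij}-k^ik^j}=\frac23\delta^{ij}$, the source of $S_{SS}$ is the right-hand side of Eq.~(\ref{eq:univ}) plus a remainder. The remainder is $O((1+\tau)e^{-\gamma\tau})$ in general, and $O((1+\tau)^2e^{-2\gamma\tau})$ if $a_P=0$. This proves Eqs.~(\ref{eq:main}) and (\ref{eq:main2}).

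The evolution respects rotations and parity, and $S^\infty$ refers to no external direction. It therefore obeys the usual selection rules. In particular, $S^\infty_{SP}=0$, and Eq.~(\ref{eq:xs}) tends to the NRQCD formula, for polarized as well as unpolarized $H$.

\section{PHENOMENOLOGICAL STUDY}

We now apply Eq.~(\ref{eq:xs}), with $\mu\sim m$, to the subprocesses of Ref.~\cite{mih}.

In the Born process $\gamma\gamma\to c\bar c[{}^3S_1^{(8)}]+g$, there is a single colour line, with both ends along the gluon direction $n$. Both $M_0$ and $\phi(n,n)$ vanish, and the cross section measures $S_{SS}(n,n)$. This is the gauge-completed ME of Ref.~\cite{nqs}, which also enters gluon fragmentation at lowest order.

The real corrections probe other MEs. The $q\bar q$ final state, with directions $n_3$ and $n_4$, has one colour line and measures $S+\phi\phi^*$ at $(n_3,n_4)$. The $gg$ final state has two lines, and its integrand is
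\begin{equation}
|M_0a+M_{34}\phi(3,4)+M_{43}\phi(4,3)|^2+M_{34}S(3,4)M_{34}^\dagger+M_{43}S(4,3)M_{43}^\dagger.
\end{equation}
By charge conjugation, $M_{43}=-M_{34}$ for ${}^3S_1^{(8)}$, and $M_{43}=M_{34}$ for ${}^1S_0^{(8)}$ and ${}^3P_J^{(8)}$. The amplitudes are those already required at NLO, and only their weights change. Equation (\ref{eq:main}) shows that all these weights approach the common values assumed in Refs.~\cite{mih,kkms}.

Let $R=\alpha_s(m)/\alpha_s(\mu_0)$. If $\phi=0$, the unpolarized $P$-wave ME depends only on the angle $\theta$ between the two colour partners of the pair, and the solution is explicit:
\begin{equation}
S_{PP}(\theta)=s_0+\sum_{\ell\ge1}s_\ell\,P_\ell(\cos\theta)\,R^{\,2(2h_\ell-1)N/\beta_0},
\label{eq:leg}
\end{equation}
where the $s_\ell$ are the Legendre coefficients at $\mu_0$. For $N=n_f=3$, the first three exponents are $2/3$, $4/3$ and $16/9$. A single gluon corresponds to $\theta=0$, and a $q\bar q$ pair that is back to back in the rest frame of $H$ to $\theta=\pi$.

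In general, the approach is slower. Up to powers of $\ln R$, the CS--CO interference falls as $R^{\gamma N/\beta_0}$, and the process dependence of the $J/\Psi$ CO MEs at least as $R^{2\gamma N/\beta_0}$. For $N=n_f=3$, the latter exponent lies between $0.25$ and $0.29$. Taking $R=1/3$ as an illustration, $R^{2\gamma N/\beta_0}$ is about $3/4$, and the first harmonic in Eq.~(\ref{eq:leg}) is reduced by about one half.

Charmonium is thus far from the asymptotic regime. Any direction dependence present at $\mu_0$ largely survives at the charm mass, and should be described by Eqs.~(\ref{eq:xs}), (\ref{eq:phi}) and (\ref{eq:S}) at finite $\tau$. We also note that the limit requires $\alpha_s(m)\ll\alpha_s(\mu_0)$, with $\mu_0$ not below the long-distance scales of $H$. A large quark mass alone does not ensure this for Coulombic states.

\section{CONCLUSIONS}

We have summed the leading logarithms of $m/\mu_0$ in direct $\gamma\gamma\to J/\Psi+j+X$ at large $N_c$, allowing the MEs to depend on the hard partons. The cross section is determined by the CS amplitude and two functions of two directions. Their evolution removes both the direction dependence and the CS--CO interference, and leaves the MEs of NRQCD with their known mixing. To our knowledge, this is the first derivation of their universality as an all-order asymptotic property, rather than as a fixed-order test. The slowest mode decays as $[\alpha_s(m)/\alpha_s(\mu_0)]^{\gamma N/\beta_0}$, with $3/8<\gamma<17/40$.

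The result is not a proof of NRQCD factorization for three colours, nor a fixed-order calculation beyond NLO. It presupposes the Wilson-line description of the hard partons, uses the one-loop anomalous dimension, and does not cover resolved photons or hadron beams. The limit $N\to\infty$ is taken before $\tau\to\infty$. At relative order $1/N^2$, the pair can exchange a colour singlet with the rest of the cascade, and we expect such terms to grow as in Ref.~\cite{mm}. Including them and incoming partons would allow a common analysis of two-photon collisions, photoproduction and hadroproduction.

\begin{thebibliography}{99}
\bibitem{bbl} G.T.~Bodwin, E.~Braaten and G.P.~Lepage, Phys.\ Rev.\ D 51 (1995) 1125.
\bibitem{mih} L.~Mihaila, hep-ph/0407028.
\bibitem{kkms} M.~Klasen, B.A.~Kniehl, L.N.~Mihaila and M.~Steinhauser, hep-ph/0407014.
\bibitem{bk} M.~Butensch\"on and B.A.~Kniehl, arXiv:1105.0820.
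\bibitem{nqs} G.C.~Nayak, J.-W.~Qiu and G.~Sterman, hep-ph/0509021; hep-ph/0608066.
\bibitem{bod} G.T.~Bodwin, H.S.~Chung, J.-H.~Ee, U-R.~Kim and J.~Lee, arXiv:1910.05497.
\bibitem{zha} P.~Zhang, C.~Meng, Y.-Q.~Ma and K.-T.~Chao, arXiv:2011.04905.
\bibitem{bcv} N.~Brambilla, H.S.~Chung and A.~Vairo, arXiv:2106.09417.
\bibitem{cv} M.~Copeland and I.~Vitev, arXiv:2605.30441.
\bibitem{bms} A.~Banfi, G.~Marchesini and G.~Smye, hep-ph/0206076.
\bibitem{ch} S.~Caron-Huot, arXiv:1501.03754.
\bibitem{bnrs} T.~Becher, M.~Neubert, L.~Rothen and D.Y.~Shao, arXiv:1605.02737.
\bibitem{bbf} M.~Balsiger, T.~Becher and A.~Ferroglia, arXiv:2006.00014.
\bibitem{mm} G.~Marchesini and A.H.~Mueller, hep-ph/0308284; G.~Marchesini and E.~Onofri, hep-ph/0404242.
\bibitem{tho} G.~'t~Hooft, Nucl.\ Phys.\ B 72 (1974) 461.
\bibitem{ct} G.C.~Nayak, J.-W.~Qiu and G.~Sterman, arXiv:0707.2973.
\bibitem{lip} L.N.~Lipatov, Phys.\ Lett.\ B 309 (1993) 394.
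\bibitem{blsv} J.~Bartels, L.N.~Lipatov and A.~Sabio Vera, arXiv:0807.0894.
\bibitem{sze} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, American Mathematical Society, Chapter IV.
\end{thebibliography}

\end{document}
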